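# Word metrics on the integers and the infinite hypercube: a solution to Schwartz's problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $d_b$ be the word metric on $\mathbb Z$ defined by the powers of $b$. R. E. Schwartz asked whether $(\mathbb Z,d_2)$ and $(\mathbb Z,d_3)$ are quasi-isometric. We prove that they are: for every $b\ge2$, the space $(\mathbb Z,d_b)$ is bi-Lipschitz equivalent to the infinite hypercube. We then determine which finite unions of irreducible linear recurrence sequences have this geometry. They are exactly those that come from a single Pisot number.

## 1. Introduction

Let $A\subseteq\mathbb Z$ generate the subgroup $G$. For $x\in G$, let $|x|_A$ be the least number of elements of $A\cup-A$ with sum $x$, and put $d_A(x,y)=|x-y|_A$. Write $d_b$ when $A=\{b^n:n\ge0\}$.

Schwartz asked whether $(\mathbb Z,d_2)$ and $(\mathbb Z,d_3)$ are quasi-isometric. Nathanson [N, §4] recorded the question and posed it for all pairs of bases, both for quasi-isometry and for bi-Lipschitz equivalence.

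**Previous results.** The known results exclude maps that respect addition, exactly or approximately.

* Nathanson [N] proved that the identity map $(\mathbb Z,d_a)\to(\mathbb Z,d_b)$ is bi-Lipschitz if and only if $a^m=b^n$ for some $m,n\ge1$.
* Schäfer and Vigolo [SV] proved that if $a$ and $b$ have different sets of prime divisors, then no bi-Lipschitz equivalence is additive up to bounded error. They asked whether the existence of any bi-Lipschitz equivalence forces $a^m=b^n$.

**New results.** Let $H$ be the infinite hypercube, that is, the set of finitely supported $0$–$1$ sequences with the Hamming metric.

**Theorem A.** *For every integer $b\ge2$, the space $(\mathbb Z,d_b)$ is bi-Lipschitz equivalent to $H$. In particular, there is a bi-Lipschitz bijection $(\mathbb Z,d_2)\to(\mathbb Z,d_3)$.*

This answers the questions of Schwartz and Nathanson positively, and that of Schäfer and Vigolo negatively.

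A *Pisot number* is a real algebraic integer greater than $1$ whose other conjugates have modulus less than $1$. Integers $b\ge2$ are included.

**Theorem B.** *For $1\le i\le k$, let $u^{(i)}$ be a nonzero integer sequence satisfying a linear recurrence with characteristic polynomial $f_i\in\mathbb Z[t]$. Suppose each $f_i$ is monic, irreducible, and neither $t$ nor cyclotomic. Let $A$ be the set of all terms of these sequences, and let $G$ be the group it generates. The following are equivalent.*

1. *$(G,d_A)$ is bi-Lipschitz equivalent to $H$.*
2. *$(G,d_A)$ is quasi-isometric to $H$.*
3. *There is a Pisot number which, for every $i$, is a positive integer power of a root of $f_i$.*

Thus the Fibonacci, Pell and Tribonacci numbers each give the same geometry as the powers of $2$. The set $\{2^n\}\cup\{3^n\}$ does not. Neither does a recurrence given by the minimal polynomial of a Salem number.

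**Method.** One step in the proof of Theorem B uses an idea of Conant and Laskowski [CL, §4]. To prove that $(\mathbb Z,+,A)$ is stable, they show that the additive relations among the terms of a recurrence are *mutually algebraic*. A relation of bounded length breaks into independent rigid pieces, in each of which one index determines the others up to boundedly many choices.

A similar decomposition appears in the Pisot case, where relations split even when only their coefficients are bounded (Lemma 5.1), and the independent pieces supply the coordinates of a cube. When there are two expanding roots, the argument of [CL] shows that short relations are too rigid to fill long loops efficiently (Lemma 6.2). The remaining case is handled by Fourier analysis.

We also use Pełczyński's decomposition method. Domat, Hoganson and Lyman [DHL, Theorem 4.8] used such a swindle, together with bijections between locally infinite graphs, to prove that the infinite Hamming graphs over finite alphabets are all bi-Lipschitz equivalent. Lemmas 2.1 and 2.2 are of that kind.

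Sections 2 and 3 give a complete elementary proof of Theorem A. Sections 4–6 prove Theorem B. Throughout, $\mathbb N=\{0,1,\dots\}$.

## 2. Recognising the hypercube

In this section a *space* is a countable pointed metric space whose nonzero distances are at least $1$. Write $X\approx Y$ if there is a bi-Lipschitz bijection $X\to Y$. Products carry the sum metric.

Let $X^\infty$ be the space of sequences in $X$ that are eventually equal to the base point, with the sum metric. Thus $H=\{0,1\}^\infty$. There are isometries
$$(X\times Y)^\infty\cong X^\infty\times Y^\infty,\qquad (X^\infty)^\infty\cong X^\infty\cong X\times X^\infty .$$
A transposition of two points is bi-Lipschitz, so an equivalence can be made to preserve base points. Hence $X\approx Y$ implies $X^\infty\approx Y^\infty$.

A countable bipartite graph in which every vertex has infinite degree has a perfect matching containing any prescribed edge. To construct it, enumerate the vertices and match each unmatched vertex in turn to an unused neighbour.

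**Lemma 2.1.** *Let $\sim$ be a reflexive symmetric relation on a space $(X,o)$. Suppose that related points are at distance at most $1$, and that every point is related to infinitely many points. Then there is a $4$-bi-Lipschitz bijection $\varphi:X\times\{0,1\}\to X$ with $\varphi(o,0)=o$ and $\varphi(x,\epsilon)\sim x$.*

*Proof.* Join $(x,\epsilon)$ to every $x'\sim x$, and take a perfect matching that pairs $(o,0)$ with $o$. It changes distances by at most $3$, and all nonzero distances are at least $1$. ∎

**Lemma 2.2.** *If $H\approx X\times Y$, then $X\times H\approx H$.*

*Proof.* We have $H\approx H^\infty\approx X^\infty\times Y^\infty\approx X\times X^\infty\times Y^\infty\approx X\times H$. ∎

**Lemma 2.3.** *$\mathbb Z^\infty\approx H$, where $\mathbb Z$ has its usual metric.*

*Proof.* For $x\in H$ put $c(x)=\sum_n(-1)^nx_n$. Every vertex has infinitely many neighbours at which $c$ is larger by $1$, and infinitely many at which it is smaller by $1$. A perfect matching between two copies of $H$ therefore gives a bijection $\eta:H\to H$ with
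$$d(\eta x,x)=1,\qquad c(\eta x)=c(x)+1.$$
Both $\eta$ and $\eta^{-1}$ are $3$-Lipschitz.

For $n\in\mathbb Z$, let $\eta_n:H^\infty\to H^\infty$ apply $\eta^{\operatorname{sign}n}$ to each of the first $|n|$ coordinates. Let $\bar c:H^\infty\to\mathbb Z$ be the sum of $c$ over all coordinates. Then $\bar c$ is $1$-Lipschitz, every $\eta_n$ is $3$-Lipschitz, and
$$\eta_n^{-1}=\eta_{-n},\qquad d(\eta_nx,\eta_{n+1}x)=1,\qquad \bar c(\eta_nx)=\bar c(x)+n.$$
Put $Y=\bar c^{-1}(0)$. The maps $(n,y)\mapsto\eta_ny$ and $x\mapsto(\bar c(x),\eta_{-\bar c(x)}x)$ are Lipschitz and mutually inverse. So $H\approx H^\infty\approx\mathbb Z\times Y$.

It follows that $H\approx\mathbb Z^\infty\times Y^\infty$, and Lemma 2.2 gives $\mathbb Z^\infty\times H\approx H$. On the other hand, Lemma 2.1 gives $\mathbb Z^\infty\times\{0,1\}\approx\mathbb Z^\infty$. Applying $(\cdot)^\infty$ yields $\mathbb Z^\infty\times H\approx\mathbb Z^\infty$. ∎

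Let $\mathcal S$ be the set of sequences in $\{0,1,*\}$ that are eventually $0$, with the Hamming metric.

**Proposition 2.4.** *Let $\pi:\mathbb Z^\infty\to G$ be a surjective homomorphism. Give $G$ the word metric defined by the images of the basis vectors. Suppose that:*

**(S)** *There is a Lipschitz map $\sigma:G\to\mathbb Z^\infty$ with $\pi\sigma=\mathrm{id}$.*

**(T)** *There are elements $g_0,g_1,\ldots\in G$ of length at most $1$ and a Lipschitz map $\tau:G\to\mathcal S$ with the following property. If $\tau_m(x)=0$, then $\tau(x+g_m)$ is $\tau(x)$ with entry $m$ changed to $1$. If $\tau_m(x)=1$, then $\tau(x-g_m)$ is $\tau(x)$ with entry $m$ changed to $0$.*

*Then $G\approx H$.*

*Proof.* By (S), the map $v\mapsto(\pi v,\,v-\sigma\pi v)$ is a bi-Lipschitz bijection $\mathbb Z^\infty\to G\times\ker\pi$, where the kernel has the subspace metric. Lemmas 2.2 and 2.3 give $G\times H\approx H$. It remains to show that $G\times H\approx G$.

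Say that two elements of $\mathcal S$ are related if they have the same stars and differ in at most one entry. Partition $\mathbb N$ into infinitely many infinite sets, so that $\mathcal S\cong\mathcal S^\infty$, and apply Lemma 2.1 to each factor. This gives a bi-Lipschitz bijection $\Phi:\mathcal S\times H\to\mathcal S$ such that $\Phi(p,h)$ has the same stars as $p$.

Define the $1$-Lipschitz map $\iota:\mathcal S\to G$ by $\iota(p)=\sum_{p_m=1}g_m$. If $p$ has the same stars as $\tau x$, then repeated use of (T) gives
$$\tau\bigl(x-\iota(\tau x)+\iota(p)\bigr)=p.$$
Consequently the Lipschitz map
$$(x,h)\longmapsto x-\iota(\tau x)+\iota(\Phi(\tau x,h))$$
has the Lipschitz inverse $y\mapsto(y-\iota(\tau y)+\iota(p),\,h)$, where $(p,h)=\Phi^{-1}(\tau y)$. ∎

## 3. Proof of Theorem A

Since $d_b\le d_{b^2}\le b\,d_b$, we may assume $b\ge4$. Let $\pi(v)=\sum v_jb^j$.

We use $b$-adic expansions with digits in $\{0,\dots,b-1\}$. Adding $b^i$ changes a run of digits $b-1$, occupying positions $[i,k)$, to zeros, and increases digit $k$ by one. The run may be empty. It may also be infinite, in which case no digit is increased.

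**(S).** The digits $x_j$ of an integer $x$ are eventually all $0$ or eventually all $b-1$. Put $c_0=0$. Let $c_{j+1}=1$ if $x_j=b-1$, and $c_{j+1}=0$ otherwise. Define
$$\sigma(x)_j=x_j+c_j-b\,c_{j+1}.$$
This entry has absolute value less than $b$ and depends only on $(x_{j-1},x_j)$. It vanishes when that pair is $(0,0)$ or $(b-1,b-1)$. So $\sigma(x)$ has finite support, and telescoping in the $b$-adic integers gives $\pi\sigma(x)=x$.

Adding $b^i$ to $x$ can change $\sigma(x)$ only at the positions $i$, $k$ and $k+1$. Hence $\sigma$ is Lipschitz.

**(T).** Let $y_m$ be the digits of the $b$-adic integer $x+\sum_{j\ge0}b^j$. They are eventually $1$, since $0\le x+\sum_{j<N}b^j<b^N$ for large $N$. Put $g_m=b^m$ and
$$\tau_m(x)=\begin{cases}0&\text{if }y_m=1,\\ 1&\text{if }y_m=2,\\ *&\text{otherwise.}\end{cases}$$
The switching property in (T) is immediate. The digits $0$ and $b-1$ both give a star, so adding $b^i$ changes at most one entry of $\tau(x)$. Hence $\tau$ is $1$-Lipschitz.

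Proposition 2.4 completes the proof. ∎

## 4. A linear model for recurrences

Assume the hypotheses of Theorem B. Call $f_i$ and $f_j$ equivalent if a positive power of a root of $f_i$ equals a positive power of a root of $f_j$. By Galois conjugation this is an equivalence relation. For each class we can choose an algebraic integer $\beta$ that is a positive power of a root of every member.

Replacing $\beta$ by a power, we may assume that no ratio of distinct conjugates of $\beta$ is a root of unity. By Kronecker's theorem, some conjugate of $\beta$ has modulus greater than $1$.

Let $u$ be one of our sequences, and let $\lambda$ be a root of its polynomial with $\lambda^m=\beta$. Then $u_n=\operatorname{Tr}_{\mathbb Q(\lambda)/\mathbb Q}(\alpha\lambda^n)$ for some $\alpha\in\mathbb Q(\lambda)$. Hence
$$u_{mn+r}=\operatorname{Tr}_{\mathbb Q(\beta)/\mathbb Q}(\alpha_r\beta^n)\qquad(0\le r<m),$$
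where the elements $\alpha_r=\operatorname{Tr}_{\mathbb Q(\lambda)/\mathbb Q(\beta)}(\alpha\lambda^r)$ are not all zero. The $\mathbb Z[\beta]$-module generated by all the $\alpha_r$ arising from one class is a full lattice in $\mathbb Q(\beta)$, on which the trace takes integer values.

Identify the direct sum of these lattices, over all classes, with $\mathbb Z^d$. Let $T$ act on each summand as multiplication by its $\beta$, and let $\ell:\mathbb Z^d\to\mathbb Z$ be the sum of the traces. Then $A$ consists of the numbers $\ell T^n\alpha$, where $\alpha$ ranges over a finite set of $\mathbb Z[T]$-module generators of $\mathbb Z^d$.

Any two such finite sets give bi-Lipschitz equivalent word metrics, since each can be expressed in terms of the other. **From now on we therefore take $A=\{\ell T^ne_i:n\ge0,\ 1\le i\le d\}$**, where $e_1,\dots,e_d$ is the standard basis.

The complex embeddings of the fields $\mathbb Q(\beta)$ give a basis $\ell_1,\dots,\ell_d$ of the dual of $\mathbb C^d$ with
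$$\ell=\ell_1+\dots+\ell_d,\qquad \ell_jT=\mu_j\ell_j.$$
The eigenvalues $\mu_j$ are the conjugates of the numbers $\beta$. They are nonzero, they are not roots of unity, and
$$\mu_i^a=\mu_j^b\ \text{ with }a,b\ge1\quad\Longrightarrow\quad i=j\text{ and }a=b.\tag{1}$$
Indeed, such $\mu_i$ and $\mu_j$ come from the same class, so they are conjugate. Comparing the largest moduli of conjugates gives $a=b$, and the choice of $\beta$ then gives $i=j$.

Exactly one of the following cases holds.

* **Pisot case:** exactly one eigenvalue has modulus at least $1$.
* **Expanding case:** at least two eigenvalues have modulus greater than $1$.
* **Salem case:** exactly one eigenvalue has modulus greater than $1$, and some eigenvalue has modulus $1$.

In the first and third cases there is only one class, so the characteristic polynomial of $T$ is irreducible.

Condition 3 of Theorem B is equivalent to the Pisot case. In the Pisot case the dominant eigenvalue is real, and its square is a Pisot number as required. Conversely, condition 3 implies that there is one class and that some power $\beta^a$ is conjugate to a Pisot number. The numbers $\mu_j^a$ are distinct by (1), so only one $\mu_j$ has modulus at least $1$.

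It thus suffices to prove that $G\approx H$ in the Pisot case, and that $G$ is not quasi-isometric to $H$ in the other two cases.

**Notation.** Let $\Lambda\cong\mathbb Z^\infty$ be the group of finitely supported sequences $v=(v_n)_{n\ge0}$ in $\mathbb Z^d$. Put
$$P(v)=\sum_nT^nv_n,\qquad \pi(v)=\ell P(v).$$
Write $\|\cdot\|$ for the maximum norm on $\mathbb R^d$. Write $\|v\|_1$ and $\|v\|_\infty$ for the sum and the supremum of the absolute values of all coordinates of $v$. Then $|x|_A=\min\{\|v\|_1:\pi v=x\}$.

A *letter* is a standard basis vector of $\Lambda$ or its negative. Its *position* is the index $n$ at which it is supported. Restrictions such as $v|_J$, $v_{<n}$ and $v_{\ge n}$ are extended by zero.

## 5. The Pisot case

Assume $|\mu_1|>1>|\mu_j|$ for $j\ge2$. We verify (S) and (T).

### 5.1 Relations split

Put $(\partial z)_n=z_n-Tz_{n+1}$. For every bounded sequence $v$ in $\mathbb R^d$ there is a unique bounded sequence $z$ with $\partial z=v$ and $\ell z_0=0$. We denote it by $\partial^{-1}v$. Indeed, solving in eigencoordinates gives
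$$\ell_jz_m=\sum_{n\ge m}\mu_j^{n-m}\ell_jv_n\quad(j\ge2),\qquad
\ell_1z_m=-\mu_1^{-m}\sum_{j\ge2}\ell_jz_0-\sum_{n<m}\mu_1^{n-m}\ell_1v_n .$$
The solution is unique over $\mathbb C$, and hence real. The formulas show that, for some $C_0$ and some $0<\kappa<1$,
$$\|(\partial^{-1}v)_m\|\le C_0\sum_n\kappa^{|m-n|}\|v_n\|.\tag{2}$$

Let $\Lambda_0=\{k\in\Lambda:\ell k_0=0\}$. If $k\in\Lambda_0$, then $\pi\partial k=\ell k_0=0$. Conversely,
$$\pi w=0\quad\Longrightarrow\quad(\partial^{-1}w)_n=\sum_{m\ge n}T^{m-n}w_m,\ \text{ so }\ \partial^{-1}w\in\Lambda_0.\tag{3}$$

**Lemma 5.1.** *For every $E$ there is an integer $L$ with the following property. If $\pi w=0$ and $\|w\|_\infty\le E$, then $|\pi(w_{\ge n})|_A\le L$ for all $n$. If moreover $w$ vanishes on $[n,n+L)$, then $\pi(w_{\ge n})=0$.*

*Proof.* Put $\gamma=\partial^{-1}w$. By (2) and (3), the vectors $\gamma_n$ lie in a finite subset of $\mathbb Z^d$ that depends only on $E$. Also $\pi(w_{\ge n})=\ell T^n\gamma_n$. Let $L$ exceed the size of this set and the $\ell^1$-norms of its elements. The first claim follows.

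If $w$ vanishes on $[n,n+L)$, then $\gamma_m=T\gamma_{m+1}$ for $m$ in that interval. Two of $\gamma_n,\dots,\gamma_{n+L}$ coincide. No eigenvalue of $T$ is a root of unity, so these two vectors are zero. Hence $\gamma_n=0$. ∎

### 5.2 Reduced representations

We use expansions of minimal weight, studied in Pisot bases in [FS] and [GS], with a rule for breaking ties.

Enumerate the letters, and give them costs $1<\omega_1<\omega_2<\dots<2$ that are linearly independent over $\mathbb Q$. The cost of $v\in\Lambda$ is the total cost of the letters in its expression without cancellation. Cost is injective, subadditive, and additive on disjoint supports. It lies between $\|v\|_1$ and $2\|v\|_1$.

For each $N$, the sums of at most $N$ of the $\omega_i$ form a well-ordered set, because every sequence of tuples of natural numbers of a fixed length has a coordinatewise nondecreasing subsequence. So each $x\in G$ has a unique cheapest representation $s(x)\in\pi^{-1}(x)$.

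Put $\operatorname{red}v=s(\pi v)$, and call $v$ *reduced* if $\operatorname{red}v=v$. Every restriction of a reduced vector is reduced, since otherwise we could replace it by something cheaper.

**Lemma 5.2.** *There is an integer $D\ge1$ with $\|s(x)\|_\infty\le D$ for all $x$.*

*Proof.* Let $e$ be a letter and let $D\ge2$. Round each entry of $z=\partial^{-1}(De)$ to a nearest lattice point, using the lattice $\mathbb Z^d\cap\ker\ell$ at position $0$ and $\mathbb Z^d$ elsewhere. By (2), the result $k\in\Lambda_0$ has $O(\log D)$ nonzero entries.

The vector $De-\partial k=\partial(z-k)$ therefore has $O(\log D)$ nonzero entries, each of size $O(1)$. Hence $|D\pi e|_A=O(\log D)$, uniformly in $e$. Choose $D$ so that this length is always less than $D/2$. Then no reduced vector contains $D$ copies of a letter. ∎

Fix this $D$. Take $L$ from Lemma 5.1 for $E=3D$, and put $R=(4L+1)L$. Call $n$ a *gap* of $v$ if $n\ge R$ and $v$ vanishes on $[n-R,n+R)$.

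**Lemma 5.3.** *If $\|v\|_\infty\le2D$ and $n$ is a gap of $v$, then*
$$(\operatorname{red}v)_{<n}=\operatorname{red}(v_{<n}),\qquad(\operatorname{red}v)_{\ge n}=\operatorname{red}(v_{\ge n}).$$

*Proof.* Put $w=\operatorname{red}v-v$ and $J=[n-R,n+R)$. The vector $w|_J=(\operatorname{red}v)|_J$ is reduced. By Lemma 5.1 it represents an element of length at most $2L$. Hence $\|w|_J\|_1\le4L$.

So $w$ vanishes on an interval $[p,p+L)$ in the left half of $J$, and on an interval $[q,q+L)$ in the right half. Lemma 5.1 gives $\pi(w_{\ge p})=\pi(w_{\ge q})=0$. The reduced vector $w|_{[p,q)}$ thus represents $0$, and so it is zero. Hence $\pi(w_{\ge n})=0$, and also $\pi(w_{<n})=0$. Both restrictions of $\operatorname{red}v$ are reduced, so the claim follows. ∎

**Lemma 5.4.** *Let $r\ge0$ be an integer and let $d_A(x,x')=1$. There are at most $2R+2r+3$ integers $n$ such that $n$ is a gap of $s(x)$ or $s(x')$, and these two vectors differ somewhere on $[n-r,n+r]$.*

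*Proof.* Write $x'=x+\pi e$, where $e$ is a letter at position $j$. A gap $n$ of $s(x)$ with $|n-j|>R$ is also a gap of $s(x)+e$. By Lemma 5.3, the vectors $s(x')=\operatorname{red}(s(x)+e)$ and $s(x)$ agree on the side of $n$ that does not contain $j$. The same holds for gaps of $s(x')$, by symmetry.

Thus every counted $n>j+R$ is within $r$ of the first gap of either vector beyond $j+R$. The corresponding statement holds for $n<j-R$. ∎

### 5.3 Verification of (T)

A nonzero element of $A$ has a representation of cost less than $2$, so its reduced representation is a single letter. Since $A$ is infinite, we can choose reduced letters $e^{(m)}$ at positions $p_m$ with $p_0\ge2R$ and $p_{m+1}>p_m+4R$.

Put $g_m=\pi e^{(m)}$ and $I_m=[p_m-2R,p_m+2R]$. These intervals are disjoint. Define
$$\tau_m(x)=\begin{cases}0&\text{if }s(x)|_{I_m}=0,\\ 1&\text{if }s(x)|_{I_m}=e^{(m)},\\ *&\text{otherwise.}\end{cases}$$
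Then $\tau(x)\in\mathcal S$. If $\tau_m(x)\ne*$, then $p_m-R$ and $p_m+R+1$ are gaps of $s(x)$. So $\tau$ is Lipschitz, by Lemma 5.4 with $r=3R$.

If $\tau_m(x)=0$, the same two gaps cut $s(x)+e^{(m)}$ into three reduced pieces. Two applications of Lemma 5.3 give $s(x+g_m)=s(x)+e^{(m)}$. Likewise, $s(x-g_m)=s(x)-e^{(m)}$ if $\tau_m(x)=1$. This proves (T).

### 5.4 Verification of (S)

The map $s$ need not be Lipschitz, because a carry can travel a long way. We correct it by comparing $x$, near each position, with finitely many fixed patterns.

Using (2), choose $r\ge R$ so that
$$\|v\|_\infty\le D\ \text{ and }\ v|_{[n-r,n+r)}=0\quad\Longrightarrow\quad\|(\partial^{-1}v)_n\|\le\tfrac1{10}.\tag{4}$$
Put $K=r+R$. Let $\mathcal Z$ be the finite set of $2K$-periodic sequences $z:\mathbb N\to\mathbb Z^d$ with $\|z\|_\infty\le D$. Order it with the zero sequence first.

For $K\le n\le N-K$, call $z\in\mathcal Z$ *$N$-good for $(x,n)$* if $s(x-\pi z_{<N})$ vanishes on $[n-r,n+r)$.

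A good pattern exists. Choose $z$ agreeing with $s(x)$ on $[n-K,n+K)$. Then $s(x)-z_{<N}$ has gaps at $n-r$ and $n+r$ and vanishes between them. By Lemma 5.3, its reduction also vanishes between them.

Let $z^N(x,n)$ be the first $N$-good pattern. Suppose $d_A(x,x')=1$, and apply Lemma 5.4 to $x-\pi z_{<N}$ and $x'-\pi z_{<N}$ for each $z\in\mathcal Z$. It shows that $z^N(x,n)\ne z^N(x',n)$ for at most $C_1=|\mathcal Z|(2R+2r+3)$ values of $n$.

By a diagonal argument, there is a sequence of values $N\to\infty$ along which every $z^N(x,n)$ is eventually constant. Call the limit $z(x,n)$, and put $y_n(x)=(\partial^{-1}z(x,n))_n$ for $n\ge K$. The following hold.

* **(a)** If $d_A(x,x')=1$, then $y_n(x)\ne y_n(x')$ for at most $C_1$ values of $n$.
* **(b)** For fixed $x$, we have $y_n(x)=0$ for all large $n$, since the zero pattern is then good.
* **(c)** The vector $(\partial^{-1}s(x))_n-y_n(x)$ is within $1/10$ of $\mathbb Z^d$.

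To see (c), let $z=z(x,n)$ and apply (3) to the relation $s(x)-z_{<N}-s(x-\pi z_{<N})$. Bound the contribution of the last term by (4). Then let $N\to\infty$ along the chosen sequence, using (2).

For $n\ge K$, let $k_n(x)$ be the lattice point given by (c). For $n<K$, put $k_n(x)=0$. By (b) and (2), $k(x)$ has finite support, so $k(x)\in\Lambda_0$. Define
$$\sigma(x)=s(x)-\partial k(x),\qquad h(x)=\partial^{-1}\sigma(x)=\partial^{-1}s(x)-k(x).$$
Then $\pi\sigma(x)=x$, and $\|h_n(x)-y_n(x)\|\le1/10$ for $n\ge K$. By (2), the entries of $h(x)$ are bounded uniformly in $x$.

Let $x'=x+\pi e$, where $e$ is a letter at position $j$. Put $w=\sigma(x')-\sigma(x)-e$. By (3), the sequence
$$\partial^{-1}w=h(x')-h(x)-\partial^{-1}e$$
has integer entries, and they are uniformly bounded. Its $n$th entry has norm less than $1$, and hence vanishes, whenever $n\ge K$, $y_n(x)=y_n(x')$ and $C_0\kappa^{|n-j|}<1/2$. By (a), this leaves boundedly many $n$.

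So $\|\partial^{-1}w\|_1$, and with it $\|w\|_1$, is uniformly bounded. Thus $\sigma$ is Lipschitz, and Proposition 2.4 gives $G\approx H$. ∎

## 6. The other two cases

Put $\mathfrak m=\prod_j\max(1,|\mu_j|)>1$ and $\Gamma_M=\mathbb Z^d/(T^M-1)\mathbb Z^d$.

**Lemma 6.1.** *There is a constant $C$ such that, for infinitely many $M$, there is a set $V_M\subseteq\Lambda$ of at least $\mathfrak m^M/C$ vectors with the following properties. Each $v\in V_M$ is supported in $[0,M)$ and has $\|v\|_\infty\le C$, and the vectors $P(v)$ are distinct in $\Gamma_M$.*

*Proof.* We have $|\Gamma_M|=\prod_j|\mu_j^M-1|$. By simultaneous approximation, there are infinitely many $M$ with $|\mu_j^M-\mu_j|<\frac12|\mu_j-1|$ for every $\mu_j$ of modulus $1$. For these $M$ we have $|\Gamma_M|\ge\mathfrak m^M/C$.

On sequences indexed by $[0,M)$, put $(\Delta k)_n=k_n-Tk_{n+1}$, with $k_M=k_0$. The operator $\Delta$ is invertible over $\mathbb R$, because $T^M-1$ is. Also $P(\Delta k)=(1-T^M)k_0$.

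Given an integer sequence $v$ on $[0,M)$, the sequence $v-\Delta\lfloor\Delta^{-1}v\rfloor$ has uniformly bounded entries and the same image in $\Gamma_M$. So every class of $\Gamma_M$ has a representative of the required kind. ∎

We shall use the following observation twice. Given a sequence of finitely supported integer sequences of bounded $\ell^1$-norm, we can pass to a subsequence in which each term consists of translates of the same finite list of finite blocks, and the distances between consecutive blocks tend to infinity. To arrange this, first fix the list of nonzero entries. Then make each distance between consecutive nonzero entries either constant or divergent.

### 6.1 The expanding case

We use the unit equation theorem in the following form, a consequence of [ESS, Theorem 1.1].

> Let $U\le\mathbb C^\times$ be finitely generated and let $c_1,\dots,c_m\in\mathbb C^\times$. Up to a common factor, the equation $\sum c_ix_i=0$ has only finitely many solutions in $U^m$ with no vanishing proper nonempty subsum.

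The next lemma adapts the mutual algebraicity argument of [CL, §§4.2–4.3].

**Lemma 6.2.** *For each $N$, the set $\{P(w):\pi w=0,\ \|w\|_1\le N\}$ is finite.*

*Proof.* Suppose there are such relations $w^{(k)}$, $k\in\mathbb N$, with the vectors $P(w^{(k)})$ pairwise distinct. Pass to a subsequence in which $w^{(k)}$ is the sum of a fixed vector and translates of $r$ fixed blocks by $n_1(k),\dots,n_r(k)$, where $n_1$ and all $n_{i+1}-n_i$ tend to infinity. Then
$$P(w^{(k)})=\gamma_0+\sum_{i=1}^rT^{n_i(k)}\gamma_i$$
for fixed $\gamma_i\in\mathbb Z^d$. Applying $\ell$ gives
$$\ell\gamma_0+\sum_{i=1}^r\sum_{j=1}^d(\ell_j\gamma_i)\,\mu_j^{n_i(k)}=0.$$

Discard the zero terms, and partition the others into minimal vanishing subsums. By the unit equation theorem, we may pass to a subsequence on which the partition is constant and the ratio of any two terms in the same part is constant.

Suppose a term $(i,j)$ with $i\ge1$ survives. It shares its part with another term. That term cannot be $\ell\gamma_0$, since $\mu_j$ is not a root of unity. So it is a term $(i',j')\ne(i,j)$.

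Comparing a fixed $k$ with a much larger one gives $\mu_j^a=\mu_{j'}^b$, where $a,b\ge1$ are the increments of $n_i$ and $n_{i'}$. If $i\ne i'$, then $a\ne b$. If $i=i'$, then $j\ne j'$. Both contradict (1).

Hence $\gamma_i=0$ for all $i\ge1$, and $P(w^{(k)})$ is constant. This is a contradiction. ∎

**Lemma 6.3.** *If $G$ is quasi-isometric to $H$, there is an $N$ such that every $w\in\ker\pi$ is a sum of $O(\|w\|_1^2)$ elements of $\ker\pi$ of $\ell^1$-norm at most $N$.*

*Proof.* Take Lipschitz maps $F:G\to H$ and $F':H\to G$ with $F'F$ at bounded distance from the identity. For each oriented edge $(h,h')$ of $H$, choose $\omega(h,h')=-\omega(h',h)\in\Lambda$ representing $F'h'-F'h$. For each $x\in G$, choose $\zeta(x)\in\Lambda$ representing $F'Fx-x$. All these vectors can be chosen with uniformly bounded $\ell^1$-norm.

Write $w=a_1+\dots+a_n$ as a sum of $n=\|w\|_1$ letters. Put $x_i=\pi(a_1+\dots+a_i)$, so that $x_0=x_n=0$. Let $\Omega_i$ be the sum of $\omega$ along a geodesic from $Fx_{i-1}$ to $Fx_i$. The $n$ vectors
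$$a_i-\Omega_i+\zeta(x_i)-\zeta(x_{i-1})$$
lie in $\ker\pi$, have bounded norm, and sum to $w-\sum\Omega_i$.

The geodesics form a closed path of length $O(n)$ in $H$. Sort its coordinate flips using $O(n^2)$ transpositions of consecutive flips. Each transposition changes the sum of $\omega$ by its sum around a square, which is an element of $\ker\pi$ of bounded norm. The sorted path consists of backtracks, so its sum is zero. ∎

Now suppose that two eigenvalues have modulus greater than $1$. Then $\rho=\max_j|\mu_j|$ is less than $\mathfrak m$.

For $v\in V_M$, the integer $\pi v$ is $O(\rho^M)$. So at least a constant times $(\mathfrak m/\rho)^M$ elements of $V_M$ have the same image under $\pi$. Their images under $P$ are distinct points of $\mathbb Z^d$. Subtracting two suitable elements, we obtain $w$ with
$$\pi w=0,\qquad\|w\|_1=O(M),\qquad\|P(w)\|\ge c\,(\mathfrak m/\rho)^{M/d},$$
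where $c>0$ is a constant.

If $G$ were quasi-isometric to $H$, Lemmas 6.2 and 6.3 would give $\|P(w)\|=O(M^2)$. This is a contradiction for large $M$. ∎

### 6.2 The Salem case

Let $\mu_1$ be the only eigenvalue of modulus greater than $1$. We show that $G$ does not even embed quasi-isometrically in $H$. The proof uses averaging as in [AMM], and a Fourier inequality in the spirit of [KN].

**Lemma 6.4.** *There are $c,C>0$ such that, for infinitely many $M$, some $v^M\in\Lambda$ supported in $[M,2M)$ satisfies*
$$\|v^M\|_\infty\le C,\qquad|\pi v^M|_A>cM,\qquad|\ell_jP(v^M)|\le1\ \text{ whenever }|\mu_j|=1.$$

*Proof.* Shift the vectors of $V_M$ by $M$ positions. This does not change their images in $\Gamma_M$. For $|\mu_j|=1$, the numbers $\ell_jP(v)$ are $O(M)$. By pigeonhole, there are $\mathfrak m^M/M^{O(1)}$ vectors on which each of these numbers varies by at most $1$.

Subtract one of these vectors from all of them. We obtain $\mathfrak m^M/M^{O(1)}$ vectors, with distinct images in $\Gamma_M$, that satisfy the first and third conditions.

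Suppose one of them, $v$, has $\pi v=\pi v'$ with $\|v'\|_1\le cM$, where $c\le1$. Put $\gamma=P(v)-P(v')$. For $j\ge2$ we have $|\mu_j|\le1$, so $\ell_j\gamma=O(M)$. Since $\ell\gamma=0$, also $\ell_1\gamma=O(M)$. There are thus $O(M^d)$ possibilities for $\gamma$.

Reducing positions modulo $M$ shows that the number of possible images of $P(v')$ in $\Gamma_M$ is at most the number of points of $\mathbb Z^{dM}$ of $\ell^1$-norm at most $cM$. That number is at most
$$2^{cM}\binom{dM+\lfloor cM\rfloor}{\lfloor cM\rfloor}\le\mathfrak m^{M/2},$$
provided $c$ is small enough. So only $O(M^d\mathfrak m^{M/2})$ of our vectors fail the second condition. For large $M$, some vector satisfies all three. ∎

**Lemma 6.5.** *For each $B$ there is an $\epsilon>0$ with the following property. Let $y_p,\dots,y_q$ be real row vectors with*
$$y_{n+1}-y_nT\in\mathbb Z^d,\qquad\sum_n\|y_n\|^2\le B,\qquad\|y_p\|,\|y_q\|\le\epsilon.$$
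*Then $y_q=y_pT^{q-p}$.*

*Proof.* Suppose there are counterexamples with $\epsilon\to0$. The integer sequences $k_n=y_{n+1}-y_nT$ have bounded $\ell^2$-norm, and hence bounded $\ell^1$-norm. Pass to a subsequence in which they consist of fixed blocks whose mutual distances tend to infinity.

Let $T\xi=\mu\xi$, with $\xi\ne0$ and $|\mu|=1$. Between two consecutive blocks, $|y_n\xi|$ is constant. This constant tends to $0$, because $\sum\|y_n\|^2\le B$. Before the first block and after the last block, $|y_n\xi|$ equals $|y_p\xi|$ and $|y_q\xi|$ respectively, and these also tend to $0$.

For a block occupying $[a,b)$, the vector
$$z=y_b-y_aT^{b-a}=\sum_{a\le n<b}k_nT^{b-1-n}$$
is a fixed integer vector. By the previous paragraph, $z\xi=0$. The rational row vectors annihilating $\xi$ form a proper $T$-invariant subspace, which is zero by irreducibility. So $z=0$ for every block. Hence $y_q=y_pT^{q-p}$, a contradiction. ∎

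For $\theta\in\mathbb R$, put
$$N_\theta(x)=1-\cos(2\pi\theta x),\qquad S_M(\theta)=\sum_{n<3M}\sum_{i=1}^dN_\theta(\ell T^ne_i).$$
Inside the cosine, $\pi$ is the usual constant.

**Lemma 6.6.** *Fix $B>0$. For all large $M$ as in Lemma 6.4, and all $\theta$,*
$$N_\theta(\pi v^M)\le\frac2B\,S_M(\theta).\tag{5}$$

*Proof.* Write $v=v^M$ and $S=S_M(\theta)$. If $S\ge B$, the inequality is trivial, so assume $S<B$.

Choose row vectors $y_n\in[-\frac12,\frac12]^d$ with $y_n\equiv\theta\ell T^n\pmod{\mathbb Z^d}$. Then $y_{n+1}-y_nT\in\mathbb Z^d$ and $\sum_{n<3M}\|y_n\|^2\le S$. Choose $p\in[0,M)$ and $q\in[2M,3M)$ with $\|y_p\|^2,\|y_q\|^2\le S/M$. For $M$ large in terms of $B$, Lemma 6.5 gives $y_q=y_pT^{q-p}$.

Let $(\xi_j)$ be the eigenbasis dual to $(\ell_j)$. Modulo $1$,
$$\theta\cdot\pi(v)\equiv\sum_ny_pT^{n-p}v_n=\sum_j(y_p\xi_j)\,\mu_j^{-p}\,\ell_jP(v).$$
Each summand on the right is $O(\sqrt{S/M})$:

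* If $|\mu_j|=1$, this follows from Lemma 6.4.
* If $|\mu_j|<1$, then $\mu_j^{-p}\ell_jP(v)=\sum_n\mu_j^{n-p}\ell_jv_n=O(1)$.
* If $j=1$, then $(y_p\xi_1)\mu_1^{-p}=(y_q\xi_1)\mu_1^{-q}$, and $\mu_1^{-q}\ell_1P(v)=O(1)$.

Hence $N_\theta(\pi v)=O(S/M)$, which is at most $2S/B$ for large $M$. ∎

Suppose now that $F:G\to H$ is a quasi-isometric embedding. Fix an invariant mean on $G$, and let $\psi(x)$ be the mean of the bounded function $g\mapsto d(F(g+x),F(g))$. For some constant $C'$,
$$|x|_A/C'-C'\le\psi(x)\le C'|x|_A.$$

Hamming distance is a squared Hilbert space distance, so $\psi$ is conditionally negative definite. By Schoenberg's theorem, $e^{-t\psi}$ is positive definite for every $t>0$. By Herglotz's theorem, there is then a probability measure $\nu_t$ on $[0,1)$ with
$$1-e^{-t\psi(x)}=\int N_\theta(x)\,d\nu_t(\theta)\qquad(x\in G).$$

Integrate (5) against $\nu_t$, divide by $t$, and let $t\to0$. This gives
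$$\frac{cM}{C'}-C'\le\psi(\pi v^M)\le\frac2B\sum_{n<3M}\sum_{i=1}^d\psi(\ell T^ne_i)\le\frac{6dC'M}{B}.$$
Choosing $B>6dC'^2/c$ and letting $M\to\infty$ gives a contradiction. This settles the Salem case and completes the proof of Theorem B. ∎

## References

[AMM] I. Aharoni, B. Maurey and B. S. Mityagin, *Uniform embeddings of metric spaces and of Banach spaces into Hilbert spaces*, Israel J. Math. 52 (1985), 251–265.

[CL] G. Conant and M. C. Laskowski, *Weakly minimal groups with a new predicate*, J. Math. Log. 20 (2020).

[DHL] G. Domat, H. Hoganson and R. A. Lyman, *Coarse geometry of homeomorphism groups: Classifying countable Stone spaces*, arXiv:2607.01196.

[ESS] J.-H. Evertse, H. P. Schlickewei and W. M. Schmidt, *Linear equations in variables which lie in a multiplicative group*, Ann. of Math. 155 (2002), 807–836.

[FS] C. Frougny and W. Steiner, *Minimal weight expansions in Pisot bases*, arXiv:0803.2874.

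[GS] P. J. Grabner and W. Steiner, *Redundancy of minimal weight expansions in Pisot bases*, arXiv:1103.0267.

[KN] S. Khot and A. Naor, *Nonembeddability theorems via Fourier analysis*, Math. Ann. 334 (2006), 821–852.

[N] M. B. Nathanson, *Bi-Lipschitz equivalent metrics on groups, and a problem in additive number theory*, Port. Math. 68 (2011), 191–203; arXiv:0902.3254.

[SV] L. Schäfer and F. Vigolo, *On a coarse invertibility spectrum for coarse groups*, arXiv:2404.08536.
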